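\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Radial bifurcation for a general Toda system]
{An elementary proof of radial bifurcation\\ for a general $SU(3)$ Toda system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gladiali, Grossi and Wei proved that the system
\[
-\Delta u=2e^u+\mu e^v,\qquad -\Delta v=2e^v+\mu e^u\quad\text{in }\R^2,
\qquad e^u,e^v\in L^1(\R^2),
\]
has radial solutions which bifurcate from the Liouville solution $u=v$ at each
of the values $\mu_n=2\frac{2-n-n^2}{2+n+n^2}$, $n\ge1$. We give a short proof
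whose only tools are Picard iteration on a compact interval and the implicit
function theorem for two real unknowns.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This note is about the system
\begin{equation}\label{toda}
\begin{cases}
-\Delta u=2e^u+\mu e^v & \text{in }\R^2,\\
-\Delta v=2e^v+\mu e^u & \text{in }\R^2,\\
e^u,\,e^v\in L^1(\R^2),
\end{cases}
\end{equation}
where $\mu>-2$. It arises as a scaling limit of Gudnason's non-abelian
Chern--Simons model (see \cite{GGW}). For $u=v$ it is Liouville's equation,
whose solutions are, by \cite{CL}, obtained by translation and dilation from
\[
U_\mu(x)=\log\frac{64}{(2+\mu)(8+|x|^2)^2}.
\]
For $\mu>0$ the symmetry and the classification of solutions are treated in
\cite{CK,CSW,LZ}. For $\mu=-1$ the system is integrable, and Jost and Wang
\cite{JW} found all its solutions. For negative $\mu$, and with a Dirac source,
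Poliakovsky and Tarantello \cite{PT} determined by blow-up analysis the masses
for which a radial solution exists.

Gladiali, Grossi and Wei \cite{GGW} constructed solutions with $u\ne v$ by
bifurcation from $(U_\mu,U_\mu)$. To state their result, set
\[
\la_n=n(n+1),\qquad \mu_n=2\,\frac{2-\la_n}{2+\la_n},\qquad
s(x)=\frac{8-|x|^2}{8+|x|^2},\qquad Lh=\big((1-s^2)h'\big)',
\]
and let $P_n$ be the Legendre polynomial of degree $n$. All that we need to
know about it is that
\begin{equation}\label{legendre}
-LP_n=\la_nP_n,\qquad P_n(1)=1,\qquad P_n(-s)=(-1)^nP_n(s).
\end{equation}
Our aim is a simple proof of the main theorem of \cite{GGW}, in the following
form.

\begin{theorem}\label{main}
Let $n\ge1$ be an integer. There are $\e_0,C>0$ and a real analytic function
$\mu:(-\e_0,\e_0)\to(-2,2)$, with $\mu(0)=\mu_n$, such that for
$\mu=\mu(\e)$ system \eqref{toda} has a smooth radial solution
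\begin{equation}\label{branch}
\begin{cases}
u_\e=U_{\mu(\e)}+\e P_n(s(x))+\e(z_{1,\e}+z_{2,\e}),\\
v_\e=U_{\mu(\e)}-\e P_n(s(x))+\e(z_{1,\e}-z_{2,\e}),
\end{cases}
\end{equation}
where
\begin{equation}\label{remainder}
z_{i,0}=0,\qquad \|z_{i,\e}-z_{i,\e'}\|_{L^\infty(\R^2)}\le C|\e-\e'|
\qquad(i=1,2).
\end{equation}
Moreover $u_\e(0)-v_\e(0)=2\e$. In particular $(\mu_n,U_{\mu_n},U_{\mu_n})$ is
a radial bifurcation point of the curve $(\mu,U_\mu,U_\mu)$.
\end{theorem}

\begin{remark}
Theorem 1.2 of \cite{GGW} asserts that the remainders vanish at $\e=0$ and are
uniformly bounded, which follows from \eqref{remainder}. In the arXiv version
its second line is printed with $+\e P_n$. This is a misprint: the last theorem
of Section 3 there, from which it is deduced, has the signs of \eqref{branch}.
\end{remark}

We know of two earlier proofs, and both rest on the Crandall--Rabinowitz
theorem \cite{CR}. In \cite{GGW} it is applied in weighted Sobolev spaces on
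$\R^2$. The dilation invariance produces a Lagrange multiplier, which is then
shown to vanish by mass quantization and a Pohozaev identity. The simpler
route is that of Battaglia, Gladiali and Grossi \cite{BGG}, whose method for
nonradial solutions also gives the radial branch (see Remark 4.3 there). They
transfer the problem to the sphere and remove the dilations by prescribing
parities across the equator. This route needs the differentiability of a
nonlinear map from $W^{2,2}(\mathbb S^2)^2$ to $L^2(\mathbb S^2)^2$, the
complete list of eigenfunctions of $\Delta_{\mathbb S^2}$ to find the kernel of
its linearization, and elliptic Fredholm theory to find the range. One then
checks transversality and applies \cite{CR}.

Here we need neither the kernel nor the range of the linearized operator, and
we use no Sobolev space and no bifurcation theorem. We solve the Cauchy problem
from the origin up to the circle $|x|=\sqrt8$. The solution can be continued by
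inversion in this circle as soon as two numbers vanish, and we have two
parameters at our disposal, an initial value and $\mu$. The Jacobian matrix of
these two equations turns out to be
\[
\begin{pmatrix}1&0\\0&\int_0^1P_n^2\end{pmatrix},
\]
and this proves the theorem. No estimate at infinity is required, since the
remainders outside the disc are copies of those inside.

The reduced system \eqref{ode} below is, up to scaling, the axially symmetric
case of the one in \cite{BGG}, and the parities \eqref{parity} are taken from
that paper. Legendre polynomials and inversion appeared earlier in the
bifurcation analysis of a scalar Liouville equation in \cite{DET}. Shooting
from a pole is a classical device; see \cite{FP,LNZ} for other equations on
spheres. The closest use of it that we know is \cite[Section 5]{GCF}, where
analytic shooting, matching at the equator and Lagrange's identity give
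bifurcating self-similar solutions of a Gauss curvature flow.

Section \ref{s2} reduces \eqref{toda} to ordinary differential equations and
solves their Cauchy problem. Section \ref{s3} contains the proof of Theorem
\ref{main}.

\section{The Cauchy problem}\label{s2}

For $w=(f,g)$ we consider the system
\begin{equation}\label{ode}
-Lw=N(w),\qquad
N(w)=\left(2\,\frac{e^{\e f}\cosh(\e g)-1}{\e},\
\la\,\frac{e^{\e f}\sinh(\e g)}{\e}\right).
\end{equation}
The numerators vanish at $\e=0$, so $N$ is an entire function of
$(\e,\la,f,g)$. We have $N(0)=0$, and $N(w)=(2f,\la g)$ when $\e=0$.

\begin{lemma}\label{reduction}
Let $\e\in\R$, $\la>0$ and $\mu=2\frac{2-\la}{2+\la}\in(-2,2)$. If $(f,g)$ is a
smooth real solution of \eqref{ode} on $[-1,1]$, then
\[
u=U_\mu+\e(f+g)(s(x)),\qquad v=U_\mu+\e(f-g)(s(x))
\]
is a smooth radial solution of \eqref{toda}.
\end{lemma}

\begin{proof}
With $r=|x|$ we have $-r\,\frac{ds}{dr}=1-s^2=\frac{32r^2}{(8+r^2)^2}$. Since
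$r^2\Delta=(r\partial_r)^2$ on radial functions, this gives
$\Delta[h(s(x))]=\frac{2+\mu}2e^{U_\mu}Lh$. Using
$-\Delta U_\mu=(2+\mu)e^{U_\mu}$ and $\frac{2+\mu}2\la=2-\mu$, we obtain
\begin{align*}
-\Delta(u+v)&=(2+\mu)e^{U_\mu}(2-\e Lf)=(2+\mu)(e^u+e^v),\\
-\Delta(u-v)&=-(2+\mu)e^{U_\mu}\,\e Lg=(2-\mu)(e^u-e^v).
\end{align*}
These are the sum and the difference of the equations in \eqref{toda}. Finally
$e^u,e^v\in L^1(\R^2)$ because $f$ and $g$ are bounded.
\end{proof}

The origin corresponds to $s=1$, and the circle $|x|=\sqrt8$ to $s=0$. It is
convenient to allow complex parameters, because differentiability with respect
to them then follows from uniform convergence. Fix $n\ge1$, put
$M=e^2(\la_n+1)$ and
\[
D=\big\{p=(\e,a,\la)\in\mathbb C^3:\ |\e|<e^{-M},\ |a|<1,\ |\la-\la_n|<1\big\},
\]
and write $|w|=\max(|f|,|g|)$.

\begin{lemma}\label{cauchy}
For every $p\in D$, system \eqref{ode} has a smooth solution $w$ on $[0,1]$
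with $w(1)=(a,1)$ and $|w|\le e^M$, such that $w$ is real for real $p$, and
$w'(0)$ and all the values $w(s)$ are holomorphic in $p$. If $\e=0$, there is
no other smooth solution with $w(1)=(a,1)$.
\end{lemma}

\begin{proof}
Integrating twice from $s=1$, we write the problem as
\begin{equation}\label{volterra}
w=(a,1)-K[N(w)],
\end{equation}
where
\[
K[h](s)=\int_s^1\frac1{1-\sigma^2}\int_\sigma^1h(\tau)\,d\tau\,d\sigma
=\int_s^1\frac1{1+\sigma}\int_0^1h\big(\sigma+t(1-\sigma)\big)\,dt\,d\sigma .
\]
The second expression shows that $K$ maps $C^k[0,1]$ into $C^{k+1}[0,1]$, so
that continuous solutions of \eqref{volterra} are smooth. It also shows that,
on $[0,1]$,
\begin{equation}\label{gain}
|h(s)|\le\frac{(1-s)^j}{j!}\quad\Longrightarrow\quad
|K[h](s)|\le\frac{(1-s)^{j+1}}{(j+1)!}.
\end{equation}
On the ball $|w|\le e^M$ we have $|\e w|\le1$, so the derivative of $N$ has
norm at most $\max(2,|\la|)\,e\,(\cosh1+\sinh1)\le M$. Thus $N$ is
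$M$-Lipschitz there.

Let $w_0=0$ and $w_{j+1}=(a,1)-K[N(w_j)]$. Then
\[
|w_{j+1}(s)-w_j(s)|\le\frac{M^j(1-s)^j}{j!}.
\]
Indeed, this is clear for $j=0$. If it holds up to $j$, then
$|w_j|,|w_{j+1}|\le e^M$ by summation, and \eqref{gain} gives it for $j+1$.
Hence $w_j$ converges, uniformly on $[0,1]\times D$, to a solution $w$ of
\eqref{volterra} with $|w|\le e^M$. Each $w_j$ is continuous in $(s,p)$,
holomorphic in $p$ and real for real $p$, and so is the limit. Therefore
$w'(0)=\int_0^1N(w)\,ds$ is holomorphic as well.

If $\e=0$, then $N$ is linear, of norm at most $M$. The difference $d$ of two
solutions satisfies $d=-K[N(d)]$, and \eqref{gain} gives
$|d|\le\frac{M^j}{j!}\max|d|$ for all $j$. So $d=0$.
\end{proof}

\section{A shooting argument: proof of Theorem \ref{main}}\label{s3}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: choice of the parameters.}
For real $(\e,a,\la)\in D$ let $(f,g)$ be the solution given by Lemma
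\ref{cauchy}, and define the real analytic map
\[
S(\e,a,\la)=\big(f'(0),\ g'(0)P_n(0)-g(0)P_n'(0)\big)\in\R^2 .
\]
For $\e=0$ the equations are $-Lf=2f$ and $-Lg=\la g$. By uniqueness,
$f(s)=as$, and $g=P_n$ if $\la=\la_n$. Integrating the identity
\[
\big((1-s^2)(g'P_n-gP_n')\big)'=P_nLg-gLP_n=(\la_n-\la)\,gP_n
\]
over $[0,1]$, we find
\[
S(0,a,\la)=\Big(a,\ (\la-\la_n)\int_0^1gP_n\,ds\Big).
\]
So $S(0,0,\la_n)=0$, and the Jacobian matrix of $S$ with respect to $(a,\la)$
at this point is $\operatorname{diag}\big(1,\int_0^1P_n^2\big)$. By the
implicit function theorem there are real analytic functions $a(\e)$, $\la(\e)$,
defined for $|\e|<\e_0$, with
\[
a(0)=0,\qquad\la(0)=\la_n,\qquad S(\e,a(\e),\la(\e))=0 .
\]
Call $(f_\e,g_\e)$ the corresponding solution, so that $(f_0,g_0)=(0,P_n)$.
Since $|w|\le e^M$ on $[0,1]\times D$, Cauchy's inequalities bound
$\nabla_pw(s)$ near the centre of $D$, uniformly in $s$. After decreasing
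$\e_0$ we therefore have
\begin{equation}\label{lip}
\sup_s\big(|f_\e-f_{\e'}|+|g_\e-g_{\e'}|\big)\le C|\e-\e'|.
\end{equation}

\emph{Step 2: reflection.}
By parity, $P_n'(0)=0$ if $n$ is even and $P_n(0)=0$ if $n$ is odd. These two
numbers cannot both vanish, because $s=0$ is a regular point of Legendre's
equation. Hence $S=0$ means that
\[
f_\e'(0)=0\qquad\text{and}\qquad
\begin{cases}
g_\e'(0)=0&\text{if $n$ is even},\\
g_\e(0)=0&\text{if $n$ is odd}.
\end{cases}
\]
Consequently the formulas
\begin{equation}\label{parity}
f_\e(-s)=f_\e(s),\qquad g_\e(-s)=(-1)^ng_\e(s)
\end{equation}
extend $f_\e$ and $g_\e$ to $C^1$ functions on $[-1,1]$. System \eqref{ode} is
invariant under $s\mapsto-s$ and under $g\mapsto-g$, so the extension solves it
on $[-1,0]$ too. The two halves have the same Cauchy data at the regular point
$s=0$, and thus form a smooth solution on $[-1,1]$. Both \eqref{lip} and the
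equality $(f_0,g_0)=(0,P_n)$ persist on $[-1,1]$.

Lemma \ref{reduction} now gives a solution $(u_\e,v_\e)$ of \eqref{toda} with
$\mu(\e)=2\frac{2-\la(\e)}{2+\la(\e)}$. It has the form \eqref{branch} with
\[
z_{1,\e}(x)=f_\e(s(x)),\qquad z_{2,\e}(x)=(g_\e-P_n)(s(x)).
\]
These functions vanish for $\e=0$, and \eqref{lip} gives \eqref{remainder}.
Finally $u_\e(0)-v_\e(0)=2\e g_\e(1)=2\e$.
\end{proof}

\begin{remark}
The mass quantization, which is a step of the proof in \cite{GGW}, is here a
consequence. Since $r\partial_r=-(1-s^2)\partial_s$, both $r\partial_ru_\e$ and
$r\partial_rv_\e$ tend to $-4$ as $r\to\infty$. Integrating \eqref{toda} and
using $|\mu(\e)|<2$, we get
\[
\int_{\R^2}e^{u_\e}=\int_{\R^2}e^{v_\e}=\frac{8\pi}{2+\mu(\e)}.
\]
\end{remark}

\end{document}
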